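\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\str}{str}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\w}{\mathfrak w}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\cv}{\circledast}

\title[Harish-Chandra modules for $E(4,4)$]{Irreducible Harish-Chandra modules for $E(4,4)$ and other simple Lie superalgebras of vector fields}
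\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible weight modules with finite multiplicities over the polynomial form of $E(4,4)$, in terms of modules over its degree zero subalgebra. The same proof applies to the other four exceptional simple linearly compact Lie superalgebras and to the series $W$, $S$, $H$, $K$, $HO$, $SHO$, $KO$, $SKO$, with the grading derivation adjoined when it is outer. Every such module of infinite dimension arises, in exactly one way, from an irreducible continuous module and an irreducible module over the Weyl algebra.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CCK1} and \cite{CCK2} Cantarini, Caselli and Kac used Lie conformal superalgebras to obtain a duality for continuous modules over the exceptional simple linearly compact Lie superalgebras $L=\prod_j L_j$, the last case being $E(4,4)$. Their aim was to understand irreducible representations. The locally finite irreducible continuous modules are the irreducible quotients $I(F)$ of the parabolic Verma modules $M(F)$, where $F$ is a finite-dimensional irreducible $L_0$-module. The reducible modules $M(F)$ are now known for all five exceptional $L$; see \cite{CCK3}, \cite{CCK4} and the references given there.

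Continuous modules are only a part of the representation theory. Let $\g'=\bigoplus_jL_j$, let $E$ be its grading derivation, and let $\g=\g'+\C E$. For $E(4,4)$ the derivation $E$ is inner, so $\g=\g'$. A \emph{Harish-Chandra module} is a $\g$-module on which a Cartan subalgebra $\h$ acts diagonally, with finite-dimensional weight spaces. Besides the modules $I(F)$, this class contains the adjoint module, the modules of polynomial tensor fields, and many modules with no highest or lowest weight.

Irreducible Harish-Chandra modules were classified by Mathieu \cite{M1} for vector fields on the line, by Grantcharov and Serganova \cite{GS} for vector fields on $\C^n$, after work of Penkov and Serganova \cite{PS} and of Xue and L\"u \cite{XL}, and by Cai, L\"u and Xue \cite{CLX} for all vector fields on $\C^{n|s}$. Tensor modules over divergence free vector fields are studied in \cite{HL}. We know of no classification for any of the exceptional Lie superalgebras, nor for the Hamiltonian and contact Lie algebras in arbitrary dimension.

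Our starting point is the construction used in \cite{CCK1,CCK2} to pass from a Lie conformal superalgebra $R$ to its annihilation algebra $R[[y]]/(\de+\de_y)R[[y]]$; compare \cite{BDK}. One may replace $R$ by a module, and the power series by any module $P$ over the Weyl algebra $\D$ in as many variables as $L$ has even indeterminates. This gives the $\g$-modules
\begin{equation}\label{intro}
P*I(F)=P\otimes_{U(\dd)}I(F),\qquad N(P,F)=\big(P*I(F)\big)\big/\big(P*I(F)\big)^{\g'},
\end{equation}
where $\dd$ is the even part of $\g_{<0}$, and $F$ is now allowed to be infinite-dimensional.

Our main result (Theorem \ref{main}) says that \eqref{intro} accounts for everything. \emph{The map $(P,F)\mapsto N(P,F)$ is a bijection from the pairs consisting of an irreducible weight $\D$-module and a nontrivial irreducible weight $\g_0$-module, such that $P\otimes F$ has finite-dimensional weight spaces, to the infinite-dimensional irreducible Harish-Chandra $\g$-modules.} This holds for all the Lie superalgebras in the list of \cite{K} other than the two filtered deformations $SHO^\sim$ and $SKO^\sim$, which we do not treat. In particular it holds for the four Cartan series of Lie algebras.

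The theorem reduces the problem to the finite-dimensional algebra $\g_0$. If $\g_0$ is a reductive Lie algebra, as for $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(5,10)$ and the Cartan series, the modules $F$ are classified in \cite{F} and \cite{M2}. For the super case we refer to \cite{DMP}, and we add nothing to that theory. For the exceptional algebras we make the condition on $P\otimes F$ explicit (Corollary \ref{explicit}). For $E(4,4)$, the modules with bounded multiplicities correspond to the finite-dimensional irreducible $\hat p(4)$-modules $F$ (Corollary \ref{bounded}), which were classified by Serganova \cite{S}.

The proof treats one variable at a time. It does not use the parabolic induction theorem of \cite{PS}, and the only classification of modules on which it relies is Mathieu's theorem for the line. Two ideas are borrowed. Twisting by a complex power of a root vector comes from \cite{M2}. The auxiliary module $N^\flat$ in Section 3 is a variant of the cover introduced by Billig and Futorny \cite{BF} for vector fields on a torus.

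We work over $\C$. Modules are $\Z/2\Z$-graded, morphisms are even, and modules over Weyl algebras are purely even.

\section{Polynomial forms and their Witt subalgebras}

Let $L$ be an infinite-dimensional simple member of the list
\begin{gather*}
W(n,s),\quad S(n,s),\quad H(n,s),\quad K(n,s),\quad HO(n,n),\quad SHO(n,n),\\
KO(n,n+1),\quad SKO(n,n+1;\beta),\\
E(1,6),\quad E(3,6),\quad E(3,8),\quad E(4,4),\quad E(5,10),
\end{gather*}
with its principal grading (see \cite{K}, \cite{CK}, and \cite{CCK4} for $E(3,8)$). In every case $n$ denotes the number of even indeterminates $x_1,\dots,x_n$. Let $\g'$ be the direct sum of the homogeneous components of $L$. We call $\g=\g'+\C E=\bigoplus_j\g_j$ the \emph{polynomial form} of $L$.

Let $\h\ni E$ be the standard Cartan subalgebra of the even part of $\g_0$, and let $\epsilon_i\in\h^*$ be the weight of $x_i$. The even part $\dd$ of $\g_{<0}$ has a basis $\de_1,\dots,\de_n$, where $\de_i$ has weight $-\epsilon_i$ and degree $-1$ or $-2$. Since $\g$ consists of polynomial vector fields on a superspace, there is an embedding of $\h$-modules
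\begin{equation}\label{growth}
\g\hookrightarrow\C[x_1,\dots,x_n]\otimes V,\qquad \dim V<\infty .
\end{equation}
An \emph{$i$-line} is a subset of $\h^*$ of the form $\lambda+\Z\epsilon_i$.

Let $\w$ be the Lie algebra of polynomial vector fields on the line. We write $w(f)=f\frac{d}{dx}$ and $e_k=w(x^{k+1})$ for $k\geq-1$, so that $[e_k,e_l]=(l-k)e_{k+l}$. The next proposition collects the structural facts that we need.

\begin{proposition}\label{frame}
For a suitable numbering and normalization of the $\de_i$, there are copies $\w_i=\langle e^i_k\mid k\geq-1\rangle$ of $\w$ in $\g'$, for $i=1,\dots,n$, with the following properties.
\begin{enumerate}
\item $[\dd,\dd]\subseteq\C\de_n$ and $[\de_n,\dd]=0$.
\item $e^i_{-1}=\de_i$, $e^i_0\in\h$, and $e^i_k$ has weight $k\epsilon_i$.
\item If $i<n$ and $j,l\neq i$, then $[\de_j,[\de_l,\w_i]]=0$.
\item If $J\subseteq\{1,\dots,n-1\}$ and the $\de_j$, $j\in J$, commute, then for $k\geq1$ all iterated brackets of $e^n_k$ with these $\de_j$ lie in $\g_{\geq k-1}$.
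\item For each $i$, $\g$ is a union of $\h$-stable subspaces $X_0\subseteq X_1\subseteq\cdots$ with $\w_i\subseteq X_0$ and $[X_r,X_{r'}]\subseteq X_{r+r'}$, such that the weights of each $X_r$ lie on finitely many $i$-lines and have bounded multiplicities.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $L$ is not of type $K$. Then $\dd$ is abelian and all $\de_i$ have the same degree.

In types $W$, $HO$, $KO$, $E(1,6)$, $E(3,6)$ and $E(4,4)$, the algebra $\g'$ contains the Lie algebra of all polynomial vector fields in $x_1,\dots,x_n$. For $HO$ and $KO$ these are the generating functions $\sum f_j(x)\xi_j$. We send $w(f)$ to $f(x_i)\de_i$. This works also for $E(3,8)$. There the bracket of two vector fields $X,Y$ has the additional term $-\frac12d(\diver X)\wedge d(\diver Y)$, which vanishes if both divergences depend on $x_i$ only or if one of them is constant.

In types $S(n,s)$ with $n\geq2$, $SHO$, $SKO$ and $E(5,10)$, the algebra $\g'$ contains the divergence free vector fields in $x_1,\dots,x_n$, and in type $H$ it contains the Hamiltonian ones. We send $w(f)$ to
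\[f(x_i)\de_i-f'(x_i)x_j\de_j,\]
where $j\neq i$ is fixed, and $x_j$ is conjugate to $x_i$ in type $H$. For $S(1,s)$ we use $f(x_1)\de_1+f'(x_1)\xi_1\de_{\xi_1}$, with $\xi_1$ an odd indeterminate.

In all these cases (1) and (2) are clear. Moreover (3) holds even for $i=n$, and this gives (4).

In type $K(2m+1,s)$ the algebra $\g$ is the space of polynomials in $p_1,\dots,p_m$, $q_1,\dots,q_m$, $t=x_n$ and $s$ odd indeterminates, with bracket
\[[f,g]=(2f-Df)\,\de_tg-\de_tf\,(2g-Dg)+\{f,g\}.\]
Here $D$ is the Euler operator and $\{\,,\}$ is the Poisson bracket in the indeterminates other than $t$. The algebra $\dd$ is spanned by the $p_a$, the $q_a$ and $1$. As the $\w_i$ we take $p_a\C[q_a]$, $q_a\C[p_a]$ and $\w_n=\C[t]$. Properties (1)--(3) are immediate. If $z_1,\dots,z_r$ are commuting elements among the $p_a,q_a$, then $\ad z_a$ acts on $\C[t,z_1,\dots,z_r]$ as $z_a\de_t$. So the iterated brackets in (4) are multiples of products of $k+1$ indeterminates, and these lie in $\g_{\geq k-1}$. For $i=n$, property (5) holds if $X_r$ is the space of polynomials of degree at most $r$ in the indeterminates other than $t$.

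In all remaining cases of (5) we have $\epsilon_j(e_0^i)\leq0$ for $j\neq i$. Hence $\eta=E-\epsilon_i(E)e^i_0$ satisfies $\epsilon_i(\eta)=0$ and $\epsilon_j(\eta)>0$ for $j\neq i$. Its eigenvalues on $\g$ are rational. By \eqref{growth} we can take for $X_r$ the sum of its eigenspaces with eigenvalue at most $r$.
\end{proof}

\begin{definition}
A \emph{weight module} is a module on which $\h$ acts diagonally. It is a \emph{Harish-Chandra module} if its weight spaces are finite-dimensional. A $\g$-module is \emph{trivial} if $\g'$ acts by zero. It is \emph{$i$-continuous} if every vector is killed by $e^i_k$ for all large $k$.
\end{definition}

Since $L$ is simple, $\w_i$ generates the ideal $\g'$ of $\g$, and $[\g',\g']=\g'$. So a module killed by some $\w_i$ is trivial, and an extension of trivial modules is trivial. An irreducible module is trivial if and only if it is finite-dimensional.

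For an irreducible weight $\g_0$-module $F$, of any dimension, let $M(F)=\Ind_{\g_{\geq0}}^{\g}F$, where $\g_{>0}$ kills $F$, and let $I(F)$ be its unique irreducible quotient. These modules are $i$-continuous for all $i$. Every irreducible subquotient of $M(F)$ has a highest $E$-eigenspace, hence is of the form $I(F')$. We call $F$ \emph{nontrivial} if it is not killed by $\g_0\cap\g'$, that is, if $I(F)$ is nontrivial.

We shall use the following theorem of Mathieu.

\begin{theorem}[\cite{M1}; see also the case $n=1$ of \cite{GS}]\label{mathieu}
Every irreducible $\w$-module on which $e_0$ is diagonalizable with finite-dimensional eigenspaces is a subquotient of a module of densities $x^\beta\C[x,x^{-1}](dx)^\mu$, with $\beta,\mu\in\C$.
\end{theorem}

The module of densities has a basis $v_j$, $j\in\beta+\mu+\Z$, with
\begin{equation}\label{density}
e_kv_j=(j+k\mu)v_{j+k}.
\end{equation}
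It is irreducible if $\beta\notin\Z$, because then $e_{-1}$ is injective and no $v_j$ is killed by both $e_1$ and $e_2$.

We call a $\w$-module $X$ \emph{bounded} if it is the sum of $e_0$-eigenspaces $X(j)$ of bounded dimension, with all $j$ in one class modulo $\Z$.

\begin{proposition}\label{key}
Bounded $\w$-modules have finite length. Let $X,Y$ be bounded $\w$-modules, and let $\psi:X\to Y$ be a linear map such that
\[e_k\psi=\psi e_k\quad(k\geq1),\qquad e_0\psi=\psi(e_0+c),\quad c\neq0 .\]
Then $\psi(X(j))=0$ for all large $j$.
\end{proposition}

\begin{proof}
By Theorem \ref{mathieu}, an irreducible subquotient of $X$ contains the eigenvalue $0$, or all large eigenvalues, or all very negative ones. So the length of a chain of submodules is at most $3\sup_j\dim X(j)$.

Fix composition series of $X$ and $Y$, and suppose that the second claim fails. Let $X'$ be the smallest term on which $\psi$ is nonzero in arbitrarily large degrees. Let $Y'$ be the smallest term which contains $\psi(X'(j))$ for all large $j$. In large degrees $\psi$ induces a map between the top factors of $X'$ and $Y'$. This map commutes with $e_1$ and $e_2$, and is nonzero for arbitrarily large $j$. In large degrees both factors have the form \eqref{density}, with parameters $\mu$ and $\mu'$, and
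\[e_1^2v_j=r_\mu(j)\,e_2v_j,\qquad e_2v_j\neq0,\qquad r_\mu(j)=\frac{(j+\mu)(j+\mu+1)}{j+2\mu}.\]
Hence $r_\mu(j)=r_{\mu'}(j+c)$ for arbitrarily large $j$. But $r_\mu(j)=j+1+O(1/j)$ for every $\mu$. So $c=0$, a contradiction.
\end{proof}

\section{Convolution in one variable}

In this section $i$ is fixed, and we write $\de$, $e_k$, $\epsilon$, $\w$ for $\de_i$, $e_k^i$, $\epsilon_i$, $\w_i$. Since $\ad\de$ is locally nilpotent, the $\de$-torsion of a $\g$-module is a submodule. So on an irreducible module $\de$ is either injective or locally nilpotent.

Let $\D_1$ be the algebra generated by $y$ and $u$, with $uy-yu=1$. For $\gamma\in\C$ it acts on $P_\gamma=u^\gamma\C[u,u^{-1}]$, with $y=-d/du$. The irreducible $\D_1$-modules on which $uy$ is diagonalizable are
\begin{equation}\label{list}
P_-=\C[u],\qquad P_+=\C[u,u^{-1}]/\C[u]\cong\C[y],\qquad P_\gamma\quad(\gamma\notin\Z).
\end{equation}

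For a $\D_1$-module $P$ and a $\g$-module $M$, the algebra $\A=\D_1\otimes U(\g)$ acts on $P\otimes M$. The automorphism $\exp\ad(y\otimes\de)$ of $\A$ fixes $y$, and sends $u$ and $a\in\g$ to
\[\nabla=u\otimes1-1\otimes\de,\qquad \tilde a=\sum_{k\geq0}\frac{y^k}{k!}\otimes(\ad\de)^ka .\]
So $\A$ is also the tensor product of the Weyl algebra generated by $y,\nabla$ and the copy of $U(\g)$ generated by the $\tilde a$.

\begin{definition}
The \emph{convolution} $P*_iM$ is the space
\[(P\otimes M)/\nabla(P\otimes M)=P\otimes_{\C[\de]}M,\]
on which $a\in\g$ acts by $\tilde a$. We denote by $\pi:P\otimes M\to P*_iM$ the projection, and in this section we write $*$ for $*_i$.
\end{definition}

For $h\in\h$ we have $\tilde h=1\otimes h+\epsilon(h)\,y\otimes\de$. So if $m$ has weight $\lambda$, then $\pi(u^\beta\otimes m)$ has weight $\lambda-\beta\epsilon$. We have $P_-*M=M$, and $P_+*M$ is the cokernel of $M\to M[\de^{-1}]$. Convolution with $P_\gamma$ is an exact functor, and $P_\gamma*M\cong M[\de^{-1}]$ as a $\C[\de]$-module. Every convolution of a trivial module is trivial.

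\begin{proposition}\label{order}
Let $M$ be an $i$-continuous $\g$-module. Then the $\de$-torsion of $M$ is a trivial submodule. If $M$ is irreducible and nontrivial, there is an integer valued function $o$ on the nonzero vectors of $M[\de^{-1}]\supseteq M$ such that:
\begin{enumerate}
\item $o(\de m)=o(m)+1$, and $o(m)\geq-1$ for $m\in M$;
\item a sum of nonzero vectors with distinct values of $o$ is nonzero, and its value of $o$ is the largest of them.
\end{enumerate}
In particular $\de$ is then injective but not surjective on $M$.
\end{proposition}

\begin{proof}
For $m\in M$ with $\w m\neq0$, let $o(m)$ be the largest $k$ such that $e_km\neq0$. The identity $e_k\de m=\de e_km-(k+1)e_{k-1}m$ shows that $\w\de m\neq0$ and $o(\de m)=o(m)+1$. So the torsion submodule is killed by $\w$. If $M$ is irreducible and nontrivial, then $\de$ is injective and $o$ is defined on $M\setminus0$. We extend it by $o(\de^{-k}m)=o(m)-k$.
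\end{proof}

\begin{theorem}\label{one}
Let $P$ be one of the modules \eqref{list}, and let $M$ be an $i$-continuous weight module.
\begin{enumerate}
\item If $M$ is irreducible and nontrivial, then so is
\[P\cv_iM=(P*M)/(P*M)^{\g'} .\]
\item In this case $P\cv_iM$ determines $P$ and $M$ up to isomorphism.
\item In general, the nontrivial irreducible subquotients of $P*M$ are exactly the modules $P\cv_iM'$, where $M'$ is a nontrivial irreducible subquotient of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P$ is irreducible and has only scalar endomorphisms, the $\A$-submodules of $P\otimes M$ are the spaces $P\otimes M'$, with $M'$ a submodule of $M$.

For a polynomial $f$ we have $[\de,w(f)]=w(f')$, so Taylor's formula gives
\[\widetilde{w(f)}=\sum_{k\geq0}\frac{f^{(k)}(y)}{k!}\otimes e_{k-1}.\]
Also $\pi(f'(y)z)=-\pi(f(y)\nabla z)$ for $z\in P\otimes M$. Integrating by parts we obtain
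\begin{equation}\label{parts}
w(f)\,\pi(z)=\pi\big(f(y)z^\flat\big),\qquad z^\flat=\sum_{k\geq0}\frac{(-\nabla)^k}{k!}(1\otimes e_{k-1})z .
\end{equation}
The last sum is finite because $M$ is $i$-continuous. Thus $z^\flat\in\A z$, and $z^\flat$ does not depend on $f$.

For a submodule $N\subseteq P*M$ let
\[\hat N=\{z\in P\otimes M\mid \pi(f(y)z)\in N\text{ for all }f\}.\]
This space is stable under $y$, $\nabla$ and all $\tilde a$, so it is an $\A$-submodule. By \eqref{parts},
\begin{equation}\label{hat}
\w N\subseteq\pi(\hat N)\subseteq N .
\end{equation}

(1) If $N$ is nontrivial, then $\hat N\neq0$ by \eqref{hat}. Hence $\hat N=P\otimes M$ and $N=P*M$. So all proper submodules of $P*M$ are trivial. It remains to see that $P*M$ itself is nontrivial. If $P\neq P_+$, then $P*M\neq0$ and $\de$ is injective on it. If $P=P_+$, choose $m\in M\setminus\de M$; then $\de$ does not kill the class of $\de^{-2}m$.

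(2) Let $N$ be any nontrivial irreducible $\g$-module. The space $\Hom_\C(\C[y],N)$ is an $\A$-module by
\[(y\sigma)(f)=\sigma(yf),\qquad(\nabla\sigma)(f)=-\sigma(f'),\qquad(\tilde a\sigma)(f)=a\,\sigma(f).\]
Let $N^\flat\neq0$ be the submodule generated by the maps $f\mapsto w(f)v$, $v\in N$. It depends only on $N$.

Let $q:P*M\to N$ be a surjective morphism, where for the moment $M$ need not be irreducible. The formula $\rho(z)(f)=q\pi(f(y)z)$ defines a morphism of $\A$-modules $\rho:P\otimes M\to\Hom_\C(\C[y],N)$. By \eqref{parts}, $\rho(z^\flat)$ is the map $f\mapsto w(f)\big(\rho(z)(1)\big)$. A nonzero submodule of the image of $\rho$ is mapped onto $N$ by evaluation at $1$, and therefore contains $N^\flat$. So $N^\flat$ is an irreducible subquotient of $P\otimes M$:
\begin{equation}\label{cover}
N^\flat\cong P\otimes M',
\end{equation}
where $M'$ is an irreducible subquotient of $M$. If $M$ is irreducible we get $N^\flat\cong P\otimes M$, which proves (2).

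(3) Let $N=N_2/N_1$ be a nontrivial irreducible subquotient of $P*M$, and write $\hat N_2=P\otimes M_2$. By \eqref{hat} the morphism $P*M_2\to N$ is nonzero. So \eqref{cover} holds with $M'$ an irreducible subquotient of $M_2$. Evaluation at $1$ gives a surjection $P*M'\to N$. Hence $M'$ is nontrivial and $N\cong P\cv_iM'$.

Conversely, let $M'=M_2/M_1$ be irreducible and nontrivial, so that $P*M_2$ maps onto $P\cv_iM'$. The kernel of $P*M_2\to P*M$ is zero if $P\neq P_+$. If $P=P_+$, the snake lemma shows that it is a quotient of the $\de$-torsion of $M/M_2$, which is trivial by Proposition \ref{order}. In both cases the kernel maps to zero in $P\cv_iM'$. So $P\cv_iM'$ is a subquotient of $P*M$.
\end{proof}

To control multiplicities we need a lower bound for the size of $P\cv_iM$. For $P$ as in \eqref{list}, let $P^\circ\subseteq P$ be the span of the basis vectors of the form $u^{\gamma+5k}$, $k\in\Z$, where $\gamma=0$ for $P_\pm$.

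\begin{proposition}\label{spacing}
Let $M$ be irreducible, nontrivial and $i$-continuous, and let $V\subseteq M$ be a subspace killed by all $e_k$ with $k\geq3$. Then the map $P^\circ\otimes V\to P\cv_iM$ is injective.
\end{proposition}

\begin{proof}
Let $z=\sum_ku^{\gamma+5k}\otimes m_k$ be a nonzero element of $P^\circ\otimes V$. It suffices to show that $\de\pi(z)\neq0$. By the definition of $o$ we have $-1\leq o(m_k)\leq2$ whenever $m_k\neq0$. So the nonzero terms of $m=\sum_k\de^{5k+1}m_k$ have distinct values of $o$, and $m\neq0$. This settles the case $P\neq P_+$. If $P=P_+$, all $k$ are negative. Then $o(m)\leq-2$, so $m\notin M$.
\end{proof}

\section{The modules $N(P,F)$}

Let $G$ be the unipotent group with Lie algebra $\dd$, let $\Oo$ be its algebra of polynomial functions, and let $\D$ be its algebra of differential operators. For $\xi\in\dd$ let $\xi^R\in\D$ be given by $\xi^Rf(g)=\frac{d}{dt}f(e^{t\xi}g)|_{t=0}$. These vector fields make every $\D$-module a right $U(\dd)$-module. For $a\in\g$ let $\tilde a\in\Oo\otimes\g$ be the function $g\mapsto\Ad(g)a$. It commutes with all the operators $\nabla_\xi=\xi^R\otimes1-1\otimes\xi$.

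\begin{definition}
For a $\D$-module $P$ and a $\g$-module $M$ we let
\[P*M=(P\otimes M)\Big/\sum_{\xi\in\dd}\nabla_\xi(P\otimes M)=P\otimes_{U(\dd)}M,\]
where $a\in\g$ acts by $\tilde a$. We define $N(P,F)$ by \eqref{intro}.
\end{definition}

Introduce coordinates on $G$ by $g=e^{y_n\de_n}\cdots e^{y_1\de_1}$, and let $u_i=\de/\de y_i$, so that $\D=\D_1^{\otimes n}$. If $P=P^1\otimes\cdots\otimes P^n$ is a tensor product of $\D_1$-modules, then
\begin{equation}\label{iterated}
P*M=P^1*_1\big(P^2*_2\cdots(P^n*_nM)\big).
\end{equation}
Indeed, $\g$ acts on both sides through the same operators on $P\otimes M$. By Proposition \ref{frame}(1), the right side is the quotient of $P\otimes M$ by the images of $\nabla_{\de_n}$ and of operators $\nabla_{\de_i}+\ell_i\nabla_{\de_n}$, $i<n$, where $\ell_i$ is a linear form in $y_1,\dots,y_{n-1}$. Since $\ell_i$ commutes with $\nabla_{\de_n}$, the two quotients agree.

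The same applies to any other ordering of the basis of $\dd$. The resulting coordinates differ only if $L=K(n,s)$ with $n>1$. Since $\de_n$ is central in $\dd$, it can be moved to the last place without changing the coordinates. Also, Proposition \ref{frame} is unaffected by a renumbering of $\de_1,\dots,\de_{n-1}$. We call a $\D$-module \emph{monomial} if, for some ordering, it is a tensor product of modules from \eqref{list}.

We let $h\in\h$ act on $\D$-modules by $\sum_i\epsilon_i(h)u_iy_i$. This operator does not depend on the ordering, because it is the sum of the constant $\sum_i\epsilon_i(h)$ and the vector field by which $h$ acts on $G$. For monomial $P$ and a weight module $M$, the map $P\otimes M\to P*M$ preserves weights, by \eqref{iterated}.

\begin{proposition}\label{many}
Let $P=P^1\otimes\cdots\otimes P^n$ be monomial, and let $F$, $F'$ be irreducible weight $\g_0$-modules, with $F$ nontrivial.
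\begin{enumerate}
\item $N(P,F)$ is irreducible and nontrivial, and
\[N(P,F)\cong P^1\cv_1\big(P^2\cv_2\cdots(P^n\cv_nI(F))\big).\]
\item The nontrivial irreducible subquotients of $P*M(F')$ are the modules $N(P,F'')$, where $I(F'')$ runs over the nontrivial irreducible subquotients of $M(F')$.
\item The weight multiplicities of $N(P,F)$ are finite (respectively, bounded) if and only if those of $P\otimes F$ are.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $i<n$ and $j\neq i$. By Proposition \ref{frame}(3), $e^i_k$ acts on a convolution $Q*_jM$ by $1\otimes e^i_k+y\otimes[\de_j,e^i_k]$. Therefore
\begin{equation}\label{preserve}
\text{$*_j$ preserves $i$-continuity, for $i<n$ and $j\neq i$.}
\end{equation}
So Theorem \ref{one} applies at each stage of \eqref{iterated}. It shows that the iterated product in (1) is irreducible and nontrivial. This product is a quotient of $P*I(F)$. Convolution is right exact and preserves trivial modules, so the kernel has a finite filtration by trivial modules, and is trivial. This proves (1). Part (2) follows by applying Theorem \ref{one}(3) $n$ times.

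For (3), let $\Lambda$ be the exterior algebra of the odd part of $\g_{<0}$. By the PBW theorem,
\begin{equation}\label{tensor}
P*M(F)\cong P\otimes\Lambda\otimes F
\end{equation}
as $\h$-modules. Since $N(P,F)$ is a quotient of this module, one implication follows.

For the other, let $V_i$ be the image of $(P^{i+1})^\circ\otimes\cdots\otimes(P^n)^\circ\otimes F$ in $P^{i+1}\cv_{i+1}\cdots(P^n\cv_nI(F))$. The element $e^i_k$ acts on the latter module by $e^i_k+\sum_{j>i}y_j[\de_j,e^i_k]$. For $k\geq3$ all the elements of $\g$ occurring here have positive degree, so $e^i_k$ kills $V_i$. Applying Proposition \ref{spacing} for $i=n,\dots,1$ we obtain an embedding of $\h$-modules
\[P^\circ\otimes F\hookrightarrow N(P,F),\qquad P^\circ=(P^1)^\circ\otimes\cdots\otimes(P^n)^\circ .\]
Finally, $P$ is a direct sum of $5^n$ copies of $P^\circ$ with shifted weights.
\end{proof}

\begin{remark}
By Proposition \ref{many}(2), the nontrivial composition factors of the tensor modules \eqref{tensor} are given by those of the Verma modules, whatever $P$ is. For the Lie algebra of all vector fields on $\C^n$, the irreducibility of tensor modules was settled in \cite{LLZ}.
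\end{remark}

\section{The classification of irreducible Harish-Chandra modules}

We order each $i$-line by $\lambda<\lambda+\epsilon_i$. For a weight module $N$ and an $i$-line $\ell$, let $N_\ell$ be the sum of the weight spaces with weights on $\ell$. It is a $\w_i$-module, and its $e_0^i$-eigenspaces are these weight spaces.

\begin{proposition}\label{three}
Let $N$ be a nontrivial irreducible Harish-Chandra module. For each $i$, exactly one of the following holds:
\begin{itemize}
\item[$(+)$] the weights of $N$ are bounded below on every $i$-line, so that $\de_i$ is locally nilpotent;
\item[$(-)$] the weights of $N$ are bounded above on every $i$-line, so that $N$ is $i$-continuous;
\item[$(0)$] $\de_i$ is bijective.
\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $i$. Suppose that $\de$ is not injective, hence locally nilpotent, and that the weights on some line $\ell$ are not bounded below. Fix an eigenvalue $b$ of $e_0$ on $N_\ell$ with negative real part. For infinitely many $k\geq1$ there is a nonzero $v_k\in N_\ell$ with $\de v_k=0$ and $e_0v_k=(b-k)v_k$. From
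\[\de e_1^jv_k=j\,(2b-2k+j-1)\,e_1^{j-1}v_k\]
we get $e_1^kv_k\neq0$. These vectors lie in one weight space. They are eigenvectors of the Casimir element of $\langle e_{-1},e_0,e_1\rangle$, with the distinct eigenvalues $(b-k)(b-k-1)$. This is impossible, so $(+)$ holds.

If $\de$ is not surjective, it is not injective on the restricted dual of $N$, which is again an irreducible Harish-Chandra module. So $(-)$ holds. Finally, $(+)$ and $(-)$ exclude each other by Proposition \ref{order}, and both exclude $(0)$.
\end{proof}

We call this the \emph{type} of $N$ at $i$. The next proposition removes the type $(0)$.

\begin{proposition}\label{twist}
Let $N$ be a nontrivial irreducible Harish-Chandra module of type $(0)$ at $i$. Then $N\cong P_\gamma\cv_iN'$, where $\gamma\notin\Z$ and $N'$ is a nontrivial irreducible Harish-Chandra module of type $(-)$ at $i$. If $N$ has type $(+)$ or $(-)$ at $j$, then $N'$ has the same type at $j$.
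\end{proposition}

\begin{proof}
We drop the index $i$. For $\beta\in\C$ let $N^\beta=P_\beta*N$. The map $v\mapsto\pi(u^\beta\otimes v)$ identifies $N^\beta$ with the space $N$, on which $a\in\g$ now acts by
\[\sum_{k\geq0}(-1)^k\binom{\beta}{k}\de^{-k}\,(\ad\de)^k(a).\]
This operator is polynomial in $\beta$ and equals $\de^{-\beta}a\de^{\beta}$ for $\beta\in\Z$. Hence $(N^\beta)^{\gamma}\cong N^{\beta+\gamma}$. The character of $N^\beta$ is a shift of that of $N$. As $\de$ is bijective, all the $\w$-modules $N^\beta_\ell$ are bounded.

We claim that some $N^\beta$ contains a weight vector $v\neq0$ with
\begin{equation}\label{singular}
e_kv=0\quad(k\geq1),\qquad e_0v=cv,\quad c\neq0 .
\end{equation}
By Proposition \ref{key}, a nonzero $N_\ell$ contains an irreducible $\w$-submodule $S$. For a $\D_1$-module $Q$, let $Q(\mu)$ be the $\w$-module in which $w(f)$ acts by $f(y)u+\mu f'(y)$. Since $\de$ is injective on $S$, Theorem \ref{mathieu} shows that either $S$ is a subquotient of some $P_-(\mu)$, or $S\cong P_\alpha(\mu)$ with $\alpha\notin\Z$. In the first case $S$ has a highest weight vector, and we take $\beta=0$. In the second case we take $\beta=-\alpha$. Then $N^\beta$ contains $P_0(\mu)$, in which $u^0$ is killed by all $e_k$ with $k\geq1$. In both cases we have found $v$ as in \eqref{singular}, except that $c$ may be zero. If $c=0$ we replace $v$ by $\de v$, which satisfies \eqref{singular} with $c=-1$.

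Let $X_r$ be as in Proposition \ref{frame}(5). Let $M\subseteq N^\beta$ be the set of vectors which, for every $r$, are killed by all but finitely many weight spaces of $X_r$. Since $[X_r,X_{r'}]\subseteq X_{r+r'}$, this is a $\g$-submodule. Since $\w\subseteq X_0$, it is $i$-continuous.

Each $X_r$ is a finite direct sum of bounded $\w$-modules $(X_r)_\ell$, whose weights are bounded below. By \eqref{singular}, the map $\psi(a)=av$ satisfies the assumptions of Proposition \ref{key} on each of them. Therefore $v\in M$, and $M\neq0$.

Put $\gamma=-\beta$. Then $P_\gamma*M$ is a nonzero submodule of $P_\gamma*N^\beta\cong N$, so it equals $N$. If $\beta$ were an integer, we would have $M=N^\beta\cong N$, contradicting the last statement of Proposition \ref{order}. So $\gamma\notin\Z$, and by Theorem \ref{one}(3) we have $N\cong P_\gamma\cv_iN'$ for a nontrivial irreducible subquotient $N'$ of $M$. By Propositions \ref{order} and \ref{three}, $N'$ has type $(-)$ at $i$. The last claim holds because the weights of $N'$ lie in a translate of the set of weights of $N$.
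\end{proof}

At the other extreme we have the following fact, which needs no assumption on multiplicities.

\begin{proposition}\label{lowest}
Let $N$ be an irreducible weight module on which all $\de_i$ are locally nilpotent. Then $N$ is a subquotient of $\Oo*M(F')$ for some irreducible weight $\g_0$-module $F'$.
\end{proposition}

\begin{proof}
By the PBW theorem, $U(\g_{<0})v$ is finite-dimensional for every $v\in N$. So $N$ contains a nonzero weight vector killed by $\g_{<0}$. It follows that $N$ has a lowest $E$-eigenspace $B$, that $B$ is an irreducible $\g_0$-module, and that $N$ is the unique irreducible quotient of $\Ind_{\g_{\leq0}}^{\g}B$.

For any $F'$ we have $M(F')\cong M(\C)\otimes F'$ as $\g_{\leq0}$-modules, with $\g_{<0}$ acting by zero on $F'$. Hence $\Oo*M(F')\cong(\Oo*M(\C))\otimes F'$ as $\g_{\leq0}$-modules. By \eqref{tensor}, the lowest $E$-eigenspace of $\Oo*M(\C)$ is a one-dimensional $\g_0$-module $T$. Take $F'=T^*\otimes B$. Then the lowest $E$-eigenspace of $\Oo*M(F')$ is $B$, and the submodule which it generates maps onto $N$.
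\end{proof}

\begin{remark}
The weight of $T$ is $h\mapsto-\str(\ad h|_{\g_{<0}})$. Up to sign, this is the shift which occurs in the duality of \cite{CCK1,CCK2}. For $E(4,4)$ it vanishes.
\end{remark}

\begin{definition}
A pair $(P,F)$ is \emph{admissible} if $P$ is an irreducible weight $\D$-module, $F$ is a nontrivial irreducible weight $\g_0$-module, and the weight spaces of $P\otimes F$ are finite-dimensional.
\end{definition}

If $(P,F)$ is admissible, then $P$ is monomial with respect to every ordering. Indeed, the commuting operators $u_iy_i$ preserve the finite-dimensional weight spaces of $P$. So they have a common eigenvector, and by irreducibility they are diagonalizable. An irreducible $\D$-module with this property is a tensor product of modules from \eqref{list}.

\begin{theorem}\label{main}
The map $(P,F)\mapsto N(P,F)$ is a bijection from the isomorphism classes of admissible pairs to the isomorphism classes of nontrivial irreducible Harish-Chandra $\g$-modules.
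\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{many}(1),(3). It is injective by Proposition \ref{many}(1) and $n$ applications of Theorem \ref{one}(2). Let $N$ be a nontrivial irreducible Harish-Chandra module. In what follows, iterated products are bracketed from the right.

\emph{Step 1: removing the type $(0)$.} Repeated use of Proposition \ref{twist} gives distinct indices $i_1,\dots,i_r$ and an isomorphism
\begin{equation}\label{step1}
N\cong P_{\gamma_1}\cv_{i_1}\cdots P_{\gamma_r}\cv_{i_r}N',
\end{equation}
where $N'$ is a nontrivial irreducible Harish-Chandra module with no index of type $(0)$. Let $J=\{j_1,\dots,j_p\}$ be the set of its indices of type $(+)$, and let $k_1<\dots<k_q$ be those of type $(-)$. The latter include $i_1,\dots,i_r$.

\emph{Step 2: making all $\de_i$ locally nilpotent.} Define
\[N_q=N',\qquad N_{a-1}=P_+\cv_{k_a}N_a\quad(a=q,\dots,1).\]
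These need not be Harish-Chandra modules. However, $N'$ is $k_a$-continuous for all $a$, and $k_a<n$ for $a<q$. So by \eqref{preserve} and Theorem \ref{one}(1), each $N_a$ is a nontrivial irreducible weight module, which is $k_a$-continuous if $a\geq1$.

We claim that all $\de_i$ are locally nilpotent on $N_0$. On any module $P_+*_kM$ the element $\de_k$ is locally nilpotent, and $\de_j$ acts by $1\otimes\de_j+y\otimes[\de_k,\de_j]$. By Proposition \ref{frame}(1), local nilpotence of $\de_j$ therefore passes from $M$ to $P_+*_kM$, provided that $k=n$ or that $\de_n$ is locally nilpotent on $M$. Since either $n\in J$ or $n=k_q$, the claim follows.

By Proposition \ref{lowest}, $N_0$ is a subquotient of some $\Oo*M(F')$.

\emph{Step 3: undoing Step 2.} Define
\[M_q=P_+*_{j_1}\cdots P_+*_{j_p}M(F'),\qquad M_{a-1}=P_+*_{k_a}M_a\quad(a=q,\dots,1).\]
For every ordering we have $\Oo=P_+^{\otimes n}$, so $M_0=\Oo*M(F')$ by \eqref{iterated}.

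We check that $M_a$ is $k_a$-continuous for $a\geq1$. If $k_a<n$ this follows from \eqref{preserve}. Suppose that $a=q$ and $k_q=n$. Then $\de_n$ is injective on $N'$, and this forces the $\de_j$, $j\in J$, to commute. Indeed, let $j,l\in J$ and $[\de_j,\de_l]=c\de_n$. Choose a nonzero $v\in N'$ with $\de_jv=0$. For large $m$ we have
\[0=\de_j^m\de_l^mv=m!\,c^m\de_n^mv,\]
so $c=0$. By Proposition \ref{frame}(4), $e^n_k$ acts on $M_q$ through an element of $\Oo\otimes\g_{\geq k-1}$. Hence $M_q$ is $n$-continuous.

Now suppose that $N_{a-1}=P_+\cv_{k_a}N_a$ is a subquotient of $M_{a-1}=P_+*_{k_a}M_a$. By Theorem \ref{one}(3) it is isomorphic to $P_+\cv_{k_a}M'$ for an irreducible subquotient $M'$ of $M_a$. By Theorem \ref{one}(2), $M'\cong N_a$. Starting from $a=1$, we conclude that $N'=N_q$ is a subquotient of $M_q$.

\emph{Step 4: undoing Step 1.} Convolution with $P_\gamma$ is exact. So by \eqref{step1}, $N$ is a subquotient of
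\[P_{\gamma_1}*_{i_1}\cdots P_{\gamma_r}*_{i_r}P_+*_{j_1}\cdots P_+*_{j_p}M(F').\]
The indices occurring here are distinct. Inserting a factor $P_-$ for each remaining index, we see from \eqref{iterated} that this module is $P*M(F')$ for a monomial $P$. By Proposition \ref{many}(2), $N\cong N(P,F)$ for some nontrivial $F$. By Proposition \ref{many}(3), the pair $(P,F)$ is admissible.
\end{proof}

\section{The exceptional Lie superalgebras}

Let $L$ be one of $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$. Then $\dd$ is abelian, and the even part of $\g_0$ is $\mathfrak{gl}_n\oplus\mathfrak k$. Here $\mathfrak{gl}_n=\langle x_i\de_j\rangle$, and $\mathfrak k$ is $\mathfrak{so}_6$, $\mathfrak{sl}_2$, $\mathfrak{sl}_2$, $0$, $0$, respectively. The irreducible weight $\D$-modules are the products $P^1\otimes\cdots\otimes P^n$ of modules from \eqref{list}, and their weight spaces are one-dimensional. Admissibility takes the same form as the condition found in \cite{GS} for vector fields on $\C^n$.

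\begin{corollary}\label{explicit}
Let $L$ be exceptional. The nontrivial irreducible Harish-Chandra $\g$-modules are, without repetition, the modules $N(P^1\otimes\cdots\otimes P^n,F)$ such that:
\begin{enumerate}
\item each $P^i$ is one of the modules \eqref{list}, with $\gamma$ taken modulo $\Z$;
\item $F$ is a nontrivial irreducible Harish-Chandra $\g_0$-module;
\item $x_i\de_j$ is locally nilpotent on $F$ whenever $i\neq j$, $P^i\neq P_+$ and $P^j\neq P_-$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main} we have to show that, given (1) and (2), admissibility is equivalent to (3).

If (3) fails for $x_i\de_j$, this element is injective on $F$. The operator $u_iy_j$ is injective on $P$ and has the opposite weight. So $P\otimes F$ has an infinite-dimensional weight space.

Assume (3), and let $J_\pm=\{i\mid P^i=P_\pm\}$. Apply the PBW theorem to $\g_0$, with the locally nilpotent root vectors on the right. It shows that the weights of $F$ lie in finitely many translates of the monoid generated by the roots of $\mathfrak k$ and the roots $\epsilon_i-\epsilon_j$ with $i\in J_+$ or $j\in J_-$. The element
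\[\eta=\sum_{i\in J_+}x_i\de_i-\sum_{i\in J_-}x_i\de_i\]
is nonnegative on these roots, and positive on those which involve an index outside $J_+\cup J_-$. Its eigenvalues on $P$ are bounded below as well.

So in a given weight space of $P\otimes F$, only finitely many eigenvalues of $\eta$ occur in either factor. In the factor $P$, this leaves finitely many possibilities for the exponents of the $u_i$ with $i\in J_+\cup J_-$. In the factor $F$, it leaves finitely many possibilities for the eigenvalues of the $x_i\de_i$ with $i\notin J_+\cup J_-$, and these determine the remaining exponents. Thus only finitely many weights of $P$ contribute, and the weight space is finite-dimensional by (2).
\end{proof}

\begin{corollary}\label{bounded}
Let $L$ be $E(4,4)$ or $E(5,10)$, so that $\g_0$ is $\hat p(4)$ or $\mathfrak{gl}_5$.
\begin{enumerate}
\item The nontrivial irreducible weight $\g$-modules with bounded multiplicities are, without repetition, the modules $N(P,F)$, where $P$ is any irreducible weight $\D$-module and $F$ is any nontrivial finite-dimensional irreducible $\g_0$-module.
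\item If no factor of $P$ is $P_+$, then $N(P,F)=P\otimes_{U(\dd)}I(F)$.
\item If $M(F)$ is irreducible and $P\not\cong\Oo$, then $N(P,F)$ is the whole tensor module $P*M(F)\cong P\otimes\Lambda\otimes F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{main} and Proposition \ref{many}(3), we must show that $P\otimes F$ has bounded multiplicities if and only if $\dim F<\infty$. These multiplicities are at most $\dim F$. Conversely, the roots of $\g$ lie in $\frac12\Gamma$, where $\Gamma=\sum_i\Z\epsilon_i$. So the weights of $F$ lie in finitely many classes modulo $\Gamma$. Any finitely many $\Gamma$-translates of the set of weights of $P$ have a common point. Hence the multiplicities of $P\otimes F$ are unbounded if $\dim F=\infty$.

(2) Here $P*I(F)$ is, as a $U(\dd)$-module, a localization of $I(F)$. So $\de_1$ is injective on it by Proposition \ref{order}, and it has no $\g'$-invariants.

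(3) As a $U(\dd)$-module, $P*M(F)$ is a direct sum of copies of $P$. Some $u_i$ is injective on $P$, so again there are no $\g'$-invariants.
\end{proof}

For $E(4,4)$, the finite-dimensional irreducible $\hat p(4)$-modules $F$ are described in \cite{S}, and those for which $M(F)$ is irreducible are determined in \cite{CCK3}.

\begin{thebibliography}{99}

\bibitem{BDK} {\sc B.\ Bakalov, A.\ D'Andrea, V.\ G.\ Kac,}
{\em Theory of finite pseudoalgebras,}
Adv.\ Math.\ {\bf 162} (2001), 1--140.

\bibitem{BF} {\sc Y.\ Billig, V.\ Futorny,}
{\em Classification of irreducible representations of Lie algebra of vector fields on a torus,}
J.\ Reine Angew.\ Math.\ {\bf 720} (2016), 199--216.

\bibitem{CLX} {\sc Y.\ Cai, R.\ L\"u, Y.\ Xue,}
{\em Classification of simple strong Harish-Chandra modules over the Lie superalgebra of vector fields on $\C^{m|n}$,}
arXiv:2106.04801.

\bibitem{CCK1} {\sc N.\ Cantarini, F.\ Caselli, V.\ G.\ Kac,}
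{\em Lie conformal superalgebras and duality of modules over linearly compact Lie superalgebras,}
Adv.\ Math.\ {\bf 378} (2021), 107523.

\bibitem{CCK2} {\sc N.\ Cantarini, F.\ Caselli, V.\ G.\ Kac,}
{\em A Lie conformal superalgebra and duality of representations for $E(4,4)$,}
Adv.\ Math.\ {\bf 437} (2024), 109416.

\bibitem{CCK3} {\sc N.\ Cantarini, F.\ Caselli, V.\ G.\ Kac,}
{\em Classification of degenerate Verma modules over $E(4,4)$,}
arXiv:2603.16507.

\bibitem{CCK4} {\sc N.\ Cantarini, F.\ Caselli, V.\ G.\ Kac,}
{\em Degenerate Verma modules over the Lie superalgebra $E(3,8)$: a complete classification of singular vectors and morphisms,}
arXiv:2611.38751.

\bibitem{CK} {\sc N.\ Cantarini, V.\ G.\ Kac,}
{\em Infinite dimensional primitive linearly compact Lie superalgebras,}
Adv.\ Math.\ {\bf 207} (2006), 328--419.

\bibitem{DMP} {\sc I.\ Dimitrov, O.\ Mathieu, I.\ Penkov,}
{\em On the structure of weight modules,}
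Trans.\ Amer.\ Math.\ Soc.\ {\bf 352} (2000), 2857--2869.

\bibitem{F} {\sc S.\ L.\ Fernando,}
{\em Lie algebra modules with finite dimensional weight spaces, I,}
Trans.\ Amer.\ Math.\ Soc.\ {\bf 322} (1990), 757--781.

\bibitem{GS} {\sc D.\ Grantcharov, V.\ Serganova,}
{\em Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields,}
J.\ Reine Angew.\ Math.\ {\bf 792} (2022), 93--114.

\bibitem{HL} {\sc J.\ Hu, R.\ L\"u,}
{\em Tensor modules over the Lie algebras of divergence zero vector fields on $\C^n$,}
arXiv:2505.05944.

\bibitem{K} {\sc V.\ G.\ Kac,}
{\em Classification of infinite-dimensional simple linearly compact Lie superalgebras,}
Adv.\ Math.\ {\bf 139} (1998), 1--55.

\bibitem{LLZ} {\sc G.\ Liu, R.\ L\"u, K.\ Zhao,}
{\em Irreducible Witt modules from Weyl modules and $\mathfrak{gl}_n$-modules,}
J.\ Algebra {\bf 511} (2018), 164--181.

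\bibitem{M1} {\sc O.\ Mathieu,}
{\em Classification of Harish-Chandra modules over the Virasoro Lie algebra,}
Invent.\ Math.\ {\bf 107} (1992), 225--234.

\bibitem{M2} {\sc O.\ Mathieu,}
{\em Classification of irreducible weight modules,}
Ann.\ Inst.\ Fourier {\bf 50} (2000), 537--592.

\bibitem{PS} {\sc I.\ Penkov, V.\ Serganova,}
{\em Weight representations of the polynomial Cartan type Lie algebras $W_n$ and $\bar S_n$,}
Math.\ Res.\ Lett.\ {\bf 6} (1999), 397--416.

\bibitem{S} {\sc V.\ Serganova,}
{\em Representations of a central extension of the simple Lie superalgebra $p(3)$,}
S\~ao Paulo J.\ Math.\ Sci.\ {\bf 12} (2018).

\bibitem{XL} {\sc Y.\ Xue, R.\ L\"u,}
{\em Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$,}
Israel J.\ Math.\ {\bf 253} (2023), 445--468.

\end{thebibliography}

\end{document}
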